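\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}

\title{\textbf{Identifiability of Gaussian Mixtures \\ from Moments up to Order Four}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what the moments of order at most four reveal about a mixture of $k$ Gaussians in dimension $n$ with unrestricted covariance matrices. Am\'endola, Ranestad and Sturmfels found by computer that the moment varieties of orders three and four can be defective, and conjectured their dimensions. We prove the conjecture for order three in every dimension, and the conjecture for order four, for all $k$, in every sufficiently large dimension. The defect in order four comes from an action of the orthogonal group $O(k-n-1)$ on the covariances. We show that this is the only ambiguity for up to $(\frac{3-\sqrt6}{6}-o(1))n^2$ components, and this bound is asymptotically sharp. In that range the weights and means of a general mixture are uniquely determined by the moments up to order four, although its covariances are not once $k\ge n+2$.
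\end{abstract}

\section{Introduction}

The moments of a Gaussian mixture
\[
\lambda_1\mathcal N(\mu_1,\Sigma_1)+\dots+\lambda_k\mathcal N(\mu_k,\Sigma_k)
\]
on $\mathbb R^n$ are polynomials in the weights, means and covariances. The moments of order at most $d$ sweep out the secant variety $\Sec_k(\G_{n,d})$ of the Gaussian moment variety \cite{AFS}. The mixture is \emph{algebraically identifiable} from these moments if the general fiber of the parametrization is finite, and \emph{rationally identifiable} if that fiber is one point up to relabeling. The variety is \emph{defective} if its dimension is smaller than both the number of parameters and the number of moments.

For point masses in place of Gaussians, the defective cases are listed by the Alexander--Hirschowitz theorem \cite{AH}. Agostini, Am\'endola and Ranestad \cite{AAR} obtained such a list in order three for homoscedastic mixtures, where $\Sigma_1=\dots=\Sigma_k$. For unrestricted covariances, Am\'endola, Ranestad and Sturmfels \cite{ARS} proved that there are no defective cases when $n=1$; rational identifiability in that case is treated in \cite{LAR}. For $d\ge5$ and large $n$, nondefectivity is known for $k$ up to nearly the parameter count \cite{Blo,BC}. The orders three and four are the easiest to estimate from data, but they behave differently. The computations in \cite{ARS} found many defective cases there and led to a conjectural dimension formula for each of the two orders. The results of \cite{Blo,BC} do not apply to them: those papers use moments of a single order, and the moments of order exactly four are defective already for $k=2$.

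The following example shows where the defect in order four comes from.

\begin{example}\label{ex:main}
Let $n=1$, and let $s_i=\sigma_i^2+\mu_i^2$ be the second moment of the $i$-th component. Then
\[
m_2=\sum\lambda_is_i,\qquad m_3=\sum\lambda_i(3\mu_is_i-2\mu_i^3),\qquad m_4=\sum\lambda_i(3s_i^2-2\mu_i^4).
\]
Fix the weights and means, and give $\mathbb R^k$ the inner product defined by the weights. The moments depend on $s=(s_1,\dots,s_k)$ only through its length and its inner products with $(1,\dots,1)$ and $(\mu_1,\dots,\mu_k)$. So $s$ can be rotated by the group $O(k-2)$. In dimension $n$ the same computation gives the group $O(k-n-1)$. For $n=8$ and $k=11$ there are $494$ parameters and $494$ moments, but $O(2)$ acts on every general fiber. This explains why the dimension found in \cite{ARS} is $493$.
\end{example}

Correcting the parameter count by the dimension of this group gives the number
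\begin{equation}\label{eq:gamma}
\gamma(n,k)=\binom{n+4}{4}-k\binom{n+2}{2}+\binom{k-n-1}{2},
\end{equation}
where the last term is read as zero for $k\le n+2$. Let $K(n)$ be the least $k$ with $\gamma(n,k)\le0$. Then
\[
K(n)=\Big(\frac{3-\sqrt6}{6}+o(1)\Big)n^2\approx0.0918\,n^2,
\]
while the uncorrected count gives $n^2/12$. The conjecture of \cite{ARS} for order four says that the defect is $\binom{k-n-1}{2}$, which is to be understood up to the point where the moment space is filled.

We prove three results.
\begin{itemize}
\item Theorem \ref{thm:three} gives $\dim\Sec_k(\G_{n,3})$ for all $n$ and $k$, as conjectured in \cite{ARS}.
\item Theorem \ref{thm:four} proves the conjecture in order four for all sufficiently large $n$. The variety $\Sec_k(\G_{n,4})$ has codimension $\gamma(n,k)$ for every $k<K(n)$, and it fills the moment space for $k\ge K(n)$.
\item Theorem \ref{thm:fiber} shows, for large $n$ and $k\le K(n)-n^{1.2}$, that the general fiber is a single orbit of the orthogonal group, up to relabeling. In particular it determines the weights and the means.
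\end{itemize}

The first result follows quickly from a theorem of Hochster and Laksov \cite{HL}. The other two require the dimension of the degree four part of an ideal generated by general quadrics and cubes of linear forms. This is a problem of the type posed by Fr\"oberg \cite{Fro}, in the first degree where the Koszul relations between the quadrics appear. We solve it by removing four variables at a time. At each step we specialize some quadrics so that they acquire a prescribed number of extra relations. These relations balance the step exactly, and they leave behind quartics which are used at the end to close the remaining gap.

Several ingredients come from earlier work. The induction is in the spirit of the Horace method \cite{AH,AH2}. Lemma \ref{lem:HL} is the incidence count of \cite{HL}, which was recently taken further in \cite{BDL}. Building bilinear relations from subspaces of one factor was suggested by a construction in \cite{HLSZ}. The role of Koszul relations in order four was observed in \cite{Blo}, and Lemma \ref{lem:gauss} uses a stationarity argument of the kind found in \cite{Adl,BC}.

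Section \ref{sec:moments} rewrites the moments as a quartic form and describes the group action. Section \ref{sec:algebra} contains the results on quadrics and cubes. In Section \ref{sec:ident} we apply them to moment varieties. We end with the questions that remain.

\section{Moments and Quadrics}\label{sec:moments}

We work over $\CC$. Real mixtures with positive weights and positive definite covariances are Zariski dense in the parameter space, so statements about general parameters hold for almost all of them. We drop the condition $\sum\lambda_i=1$. This replaces the moment variety by its cone, and changes neither the codimension nor the fibers.

The moment generating function of a Gaussian is $\exp(\ell+Q)$, where $\ell=u^t\mu$ and $Q=\frac12u^t\Sigma u$. Introduce one more variable $y$, and put
\[
R=\CC[y,u_1,\dots,u_n],\qquad m=n+1,\qquad H=\langle u_1,\dots,u_n\rangle,\qquad N=\dim R_2=\binom{m+1}{2}.
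\]
A product of subspaces of $R$ means the span of all products. For instance, $H^2$ is the space of quadrics in $u$. To a Gaussian we attach
\[
q=Q+\tfrac12\ell^2\in H^2,\qquad L=y+\ell\in R_1,\qquad w=yL+q\in R_2 .
\]
The pair $(\ell,q)$ is an equivalent set of parameters.

\begin{lemma}\label{lem:normal}
After a linear change of coordinates, the moments up to order four of a mixture are the coefficients of the quartic
\begin{equation}\label{eq:F}
F=\sum_{i=1}^k\lambda_i\,(6w_i^2-L_i^4).
\end{equation}
If all $\lambda_i\neq0$, the image $\mathcal T\subseteq R_4$ of the differential of this parametrization is spanned by
\begin{equation}\label{eq:tangent}
w_iH^2,\qquad (L_i^3-3yw_i)H,\qquad 6w_i^2-L_i^4\qquad(i=1,\dots,k).
\end{equation}
\end{lemma}
\begin{proof}
The homogeneous parts of $\exp(\ell+Q)$ of degree at most four are $1$, $\ell$, $q$, $\ell q-\ell^3/3$ and $q^2/2-\ell^4/12$. On the other hand,
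\[
6w^2-L^4=5y^4+8y^3\ell+12y^2q+12y\Big(\ell q-\frac{\ell^3}{3}\Big)+12\Big(\frac{q^2}{2}-\frac{\ell^4}{12}\Big).
\]
Differentiating with respect to $q_i$, $\ell_i$ and $\lambda_i$ gives \eqref{eq:tangent}.
\end{proof}

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$, let $\mathbf 1\in\CC^k$ be the all-ones vector, and let $\mu$ be the $k\times n$ matrix of the means. Define
\[
G=\{O\in GL_k \mid O^t\Lambda O=\Lambda,\ O\mathbf 1=\mathbf 1,\ O\mu=\mu\}.
\]
For general weights and means, $G\cong O(k-n-1)$, and $G$ is trivial if $k\le n+1$. It acts on mixtures by keeping the weights and means, and replacing $q_i$ by $\sum_jO_{ij}q_j$.

\begin{proposition}\label{prop:group}
The action of $G$ preserves the moments up to order four. For all $n$ and all $k\le N$, the codimension of $\Sec_k(\G_{n,4})$ is at least $\gamma(n,k)$.
\end{proposition}
\begin{proof}
Since $O$ fixes $\mathbf 1$ and $\mu$, it replaces $w_i$ by $\sum_jO_{ij}w_j$. This preserves $\sum\lambda_iw_i^2$, and hence $F$. For $k\le N$ the $w_i$ of a general mixture are linearly independent, so its orbit has dimension $\binom{k-n-1}{2}$. There are $kN$ parameters and $\dim R_4=\binom{n+4}{4}$.
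\end{proof}

Real elements of $G$ near the identity keep the covariances positive definite. So this ambiguity also occurs among probability distributions.

\section{Quadrics and Cubes}\label{sec:algebra}

In this section $R$ is a polynomial ring in $m$ variables, $H\subset R_1$ is a hyperplane, and $N=\dim R_2$. All terms $o(\cdot)$ refer to $m\to\infty$ and are uniform in the other data. Let $W\subseteq R_2$ be spanned by $k\le N$ general quadrics, and let $L_1,\dots,L_f\in H$ be general. Set
\[
c(m,k,f)=\codim\Big(WR_2+\sum_iL_i^3R_1\subseteq R_4\Big),
\]
\[
\Delta(m,k,f)=\binom{m+3}{4}-kN+\binom k2-fm .
\]
The Koszul relations give $c\ge\Delta$. We call $(m,k,f)$ \emph{good} if $c=\Delta$. Equivalently, the multiplication map
\begin{equation}\label{eq:good}
(W\odot R_2)\oplus\bigoplus_iL_i^3R_1\longrightarrow R_4
\end{equation}
is injective, where $W\odot R_2\subseteq\Sym^2(R_2)$ is the symmetric product. Goodness passes to smaller $k$ and $f$.

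In view of \eqref{eq:tangent} we also need a variant with multipliers in $H^2$. Its ambient space is $P=H^2R_2$, which has codimension $m$ in $R_4$. For $s\ge3$, an \emph{$s$-block} is the subspace of $P$ spanned by the $\binom s3$ maximal minors of a matrix
\begin{equation}\label{eq:block}
\begin{pmatrix}A_1&A_2&\cdots&A_s\\ z_1&z_2&\cdots&z_s\\ z_1&2z_2&\cdots&sz_s\end{pmatrix},\qquad A_a\in R_2,\quad z_a\in H .
\end{equation}
For a list $\bs$ of block sizes put $|\bs|=\sum_{s\in\bs}\binom s3$. Let $c^H(m,k,f,\bs)$ be the codimension in $P$ of
\[
WH^2+\sum_iL_i^3R_1+(\text{general blocks of sizes }\bs),
\]
and put $\Delta^H(m,k,f)=\Delta(m,k,f)+\binom m2$. If $k\ge m$, then $W+H^2=R_2$. Hence $WR_2/WH^2$ is a quotient of $\Sym^2(R_2/H^2)$, which has dimension $N$. It follows that
\begin{equation}\label{eq:goodH}
c^H(m,k,f,\emptyset)\le\Delta^H(m,k,f)\qquad\text{if $k\ge m$ and $(m,k,f)$ is good.}
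\end{equation}
Our goal is Proposition \ref{prop:critical}, which bounds $c^H$ when $\Delta^H$ is close to zero.

\subsection{General position}

\begin{lemma}\label{lem:HL}
Let $U\times M\to E$ be a bilinear map of finite-dimensional vector spaces, written as a product, and let $e=\dim M>0$. Suppose that every subspace $J\subseteq M$, of dimension $j$, satisfies
\[
\dim UJ\ge\frac je\dim E+j(e-j).
\]
Then for general $B_1,\dots,B_r\in U$, the space $\sum B_iM$ has codimension $\max\{0,\dim E-re\}$.
\end{lemma}
\begin{proof}
Suppose that $re\le\dim E$. Consider the tuples $(B_i,v_i)_{i\le r}$ with $\sum B_iv_i=0$, where the $v_i$ span a subspace $J$ of dimension $j>0$. They form a set of dimension at most
\[
j(e-j)+rj+r\dim U-\dim UJ\le r\dim U .
\]
The nonempty fibers of its projection to $U^r$ have positive dimension, since the $v_i$ can be scaled. So the projection is not dominant.

Suppose that $re\ge\dim E$. Consider the tuples $(B_1,\dots,B_r,\varphi)$, where $0\ne\varphi\in E^*$ vanishes on all $B_iM$. Let $J=\{v\mid\varphi(Uv)=0\}$ have dimension $j$. Then $\varphi$ vanishes on $UJ$, and each $B_i$ lies in a subspace of codimension $e-j$ determined by $\varphi$. These tuples form a set of dimension at most
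\[
j(e-j)+\dim E-\dim UJ+r\dim U-r(e-j)\le r\dim U .
\]
Since $\varphi$ can be scaled, the projection is again not dominant.
\end{proof}

A point of an affine space is \emph{generic} over a subfield of $\CC$ if its coordinates are algebraically independent over that field.

\begin{lemma}\label{lem:generic}
Let $(\xi_1,\dots,\xi_f)$ be generic over a field $\mathbb F$, and let $J$ be any complex point of a $g$-dimensional Grassmannian defined over $\mathbb F$. Then $\xi_i$ is generic over $\mathbb F(J,\xi_1,\dots,\xi_{i-1})$ for all but at most $g$ indices $i$.
\end{lemma}
\begin{proof}
The transcendence degree of $(\xi_1,\dots,\xi_f)$ drops by at most $g$ when $\mathbb F$ is replaced by $\mathbb F(J)$. Each exceptional index lowers it by at least one.
\end{proof}

\subsection{Removing four variables}

Fix a four-dimensional subspace $X\subset H$, and let $I$ be the ideal it generates. We take $X$ and $H$ to be defined over $\QQ$. Choose a basis $z_1,\dots,z_{m-4}$ of a complement of $X$ in $R_1$, with $z_a\in H$ exactly for $a\ge5$. Assume that
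\begin{equation}\label{eq:range}
0.7m\le t\le0.95m,\qquad f\le m^{2.9}.
\end{equation}
Partition $\{1,\dots,t\}$ into \emph{groups}. Each group is a singleton or has size between $3$ and $m^{0.6}$, and $1,2,3,4$ are singletons. Let $\bs'$ list the sizes that are at least three, and put $\sigma=|\bs'|$. For each group choose $x',x''\in X$, and set $x_a=x'+ix''$ if $a$ is its $i$-th member. All these choices, together with $L_1,\dots,L_f$, are taken generic over $\QQ$. Define
\[
T=\langle x_1z_1,\dots,x_tz_t\rangle,\qquad M=I/(T),\qquad E=M_4\Big/\sum_iXL_i^3 .
\]
Put $T_a=\langle x_a\rangle$ for $a\le t$ and $T_a=0$ for $a>t$, and let $t_a=\dim T_a$. Indices $a>t$ also count as singleton groups.

The torus that scales the $z_a$ acts on $M$. The weight spaces of $M_2$ are $X^2$ and the $(X/T_a)z_a$, so
\[
e:=\dim M_2=4m-6-t .
\]
The weight spaces of $M_4$ are
\[
\frac{X}{T_a+T_b+T_c}\,z_az_bz_c,\qquad \frac{X^2}{X(T_a+T_b)}\,z_az_b,\qquad \frac{X^3}{X^2T_a}\,z_a,\qquad X^4 .
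\]
Any two of the $x_a$ are independent, and three are dependent only if they belong to one group. So the relations in degree four among the $x_az_a$ are the Koszul relations and one further relation for each triple inside a group. Thus
\begin{equation}\label{eq:M4}
\dim M_4=\dim I_4-tN+\binom t2+\sigma .
\end{equation}

\begin{lemma}\label{lem:expand}
For large $m$ we have $\dim E=\dim M_4-4f$. For every subspace $J\subseteq M_2$ of dimension $j$, the image of $R_2J$ in $E$ has dimension at least
\[
\frac je\dim E+m^{3/2}\min\{j,e-j\}.
\]
\end{lemma}
\begin{proof}
Put $\tau=t/(m-4)$ and $\rho=(4-3\tau)/(4-\tau)$, so that $\frac13\le\rho<0.58$. Since $\sigma$ and $f$ are $o(m^3)$,
\begin{equation}\label{eq:slope}
\dim E=(4-3\tau+o(1))\frac{m^3}{6},\qquad\frac{\dim E}{e}=\Big(\frac\rho6+o(1)\Big)m^2 .
\end{equation}

\emph{The cubes.} Let $Z\subseteq M_4$ have dimension at most $0.006m^3$. We claim that $x\mapsto xL^3$ embeds $X$ in $M_4/Z$ for general $L\in H$. It suffices to find one such $L$ in $\langle z_a\mid a\ge5\rangle$. The subspaces $Z$ for which there is none form a closed torus-stable subset of a Grassmannian, so we may assume that $Z$ is torus-fixed. Then $Z$ meets the weight space of $z_az_bz_c$ nontrivially for at most $4\%$ of the triples. Hence there are four triples of indices at least $5$ where it does not, and whose twelve indices lie in different groups. For $L=\sum_{a\ge5}z_a$, the condition $xL^3\in Z$ forces $x\in T_a+T_b+T_c$ for each of these triples. Four general proper subspaces of $X$ meet in zero, and the claim follows.

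Suppose that $j\le0.01m$. Add the spaces $XL_i^3$ to $R_2J$ one at a time. The total dimension stays below $0.006m^3$. By the claim and Lemma \ref{lem:generic}, all but at most $j(e-j)\le4mj$ of them add four dimensions. The case $J=0$ gives the first assertion. In general, the image of $R_2J$ in $E$ has dimension at least $\dim R_2J-16mj$.

For larger $j$ we use only that the codimension of $R_2J$ does not increase on passing from $M_4$ to $E$. It remains to bound $\dim R_2J$ from below inside $M_4$. By semicontinuity we may assume that $J$ is torus-fixed:
\[
J=J_0\oplus\bigoplus_a(J_a/T_a)z_a,\qquad J_0\subseteq X^2,\quad T_a\subseteq J_a\subseteq X .
\]
Put $j_0=\dim J_0$ and $j_a=\dim J_a/T_a$. Apply Lemma \ref{lem:generic} to the pairs $(x',x'')$ and to one of the spaces $J_0$ or $J_a$. At most $25$ groups are exceptional. So for all but $o(m^2)$ pairs $(b,c)$, the spaces $T_b$ and $T_c$ are independent generic subspaces over the field of definition of the chosen space. For these pairs,
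\begin{equation}\label{eq:transversal}
\dim(J_a+T_b+T_c)=\min\{4,\ j_a+t_a+t_b+t_c\}.
\end{equation}
Likewise, the image of $J_0$ in $X^2/X(T_b+T_c)$ has dimension at least $j_0/4$. Indeed, this map restricts quadrics on $\PP^3$ to a general linear space of dimension at least one, and no quadric contains four general lines.

\emph{The case $0<j\le0.01m$.} Use the weight spaces of $z_az_bz_c$ with $j_a>0=j_b=j_c$, and those of $z_bz_c$. Apart from the exceptional pairs, they contribute at least $1\ge j_a/4$ and $j_0/4$, respectively. Hence
\[
\dim R_2J\ge\Big(\frac{0.99^2}{8}-o(1)\Big)m^2j\ge0.12\,m^2j .
\]
This suffices by \eqref{eq:slope}, because $\rho/6<0.1$.

\emph{The case $\kappa:=e-j\le0.01m$.} If $\kappa=0$, then $R_2J=M_4$. Otherwise $J_a\ne X$ for at most $\kappa$ indices, and $R_2J$ contains every weight space that involves any other $z_a$. Its codimension is therefore at most $4\binom{\kappa+6}{3}\le0.001m^2\kappa$. This suffices because $\rho/6\ge1/18$.

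\emph{The case $j,\kappa>0.01m$.} Let $a,b,c$ be independent uniformly random indices. Put
\[
d_a=4-t_a,\qquad \eta_a=1-j_a/d_a,\qquad D=4-t_a-t_b-t_c .
\]
By \eqref{eq:transversal}, applied to each of the three indices, the codimension of $R_2J$ is at most $(\Phi+o(1))m^3/6$, where
\[
\Phi=\EE\big[(D-\max\{j_a,j_b,j_c\})_+\big].
\]
By \eqref{eq:slope}, $\frac\kappa e\dim E=(\rho\,\EE[d_a\eta_a]+o(1))m^3/6$. So it suffices to show that $\rho\,\EE[d_a\eta_a]-\Phi$ is bounded below by a positive absolute constant.

Since $D\le d_a$, we have $(D-j_a)_+\le D\eta_a$. Let $\pi$ be the probability that $t_a=1$ and $j_a\in\{1,2\}$. If all three indices are of this kind, the integrand of $\Phi$ is zero, while $D\min\{\eta_a,\eta_b,\eta_c\}\ge\frac13$. Hence
\[
\Phi\le\EE\big[D\min\{\eta_a,\eta_b,\eta_c\}\big]-\pi^3/3 .
\]
For $0\le\xi\le1$ let $\omega(\xi)=\Pr(\eta_a>\xi)$ and $\beta(\xi)=\Pr(\eta_a>\xi,\ t_a=0)$. Then
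\[
\EE\big[D\min\{\eta_a,\eta_b,\eta_c\}\big]=\int_0^1\omega^2(\omega+3\beta)\,d\xi,\qquad \EE[d_a\eta_a]=\int_0^1(3\omega+\beta)\,d\xi .
\]
The function $\omega(\omega+3\beta)/(3\omega+\beta)$ is increasing in both arguments. We have $\omega\le1$ and $\beta\le1-\tau$, and its value at $(1,1-\tau)$ is $\rho$. Therefore
\[
\rho\,\EE[d_a\eta_a]-\Phi\ \ge\ \rho\int_0^1(1-\omega)(3\omega+\beta)\,d\xi+\frac{\pi^3}{3}.
\]
The integral vanishes only if $\eta_a$ is constant. If also $\pi=0$, this constant is $0$ or $1$. Both values are excluded, since $\EE[j_a]$ and $\EE[d_a\eta_a]$ are at least $0.009$. The pair $(t_a,j_a)$ takes finitely many values. Its distributions satisfying these two bounds and $0.7\le\tau\le0.96$ form a compact set, on which the right side is continuous and positive.
\end{proof}

For $t\le k$ define $\delta_t=\Delta(m,k,f)-\Delta(m-4,k-t,f)$. Expanding this gives
\begin{equation}\label{eq:delta}
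\delta_t=\dim I_4-tN+\binom t2-4f-(k-t)e,\qquad\text{so that}\qquad \dim E-(k-t)e=\delta_t+\sigma .
\end{equation}

\begin{lemma}\label{lem:step}
Let $m$ be large, assume \eqref{eq:range}, and let $t\le k\le m^2/10$.
\begin{enumerate}
\item[(i)] If $\delta_t\ge0$ and $(m-4,k-t,f)$ is good, then $(m,k,f)$ is good.
\item[(ii)] If $k-t\ge m$ and $\Delta^H(m-4,k-t,f)=\Delta^H(m,k,f)+|\bs'|$, then for every list $\bs$,
\[
c^H(m,k,f,\bs)\le c^H(m-4,k-t,f,\bs\cup\bs').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take all groups to be singletons. Specialize $W$ to $T+\langle B_1,\dots,B_{k-t}\rangle$ with general $B_i$. Modulo $I$ we obtain a general configuration of type $(m-4,k-t,f)$. Inside $I_4$ we have the subspaces $TR_2$, $XL_i^3$ and $B_iI_2$. By Lemma \ref{lem:expand}, Lemma \ref{lem:HL} applies to $R_2\times M_2\to E$. So their sum has codimension $\delta_t$ in $I_4$, by \eqref{eq:delta}. Hence $c(m,k,f)\le\Delta(m-4,k-t,f)+\delta_t=\Delta(m,k,f)$.

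(ii) Let $W_\varepsilon$ be spanned by general $B_1,\dots,B_{k-t}$ and by the quadrics $x_az_a+\varepsilon A_a$ for $a\le t$, with general $A_a\in R_2$. For a group of size $s\ge3$, form the matrix \eqref{eq:block} from its linear forms $z_a$, with the quadrics $x_az_a+\varepsilon A_a$ in the first row. The maximal minors lie in $W_\varepsilon H^2$. The row $(x_az_a)$ is $x'$ times the second row plus $x''$ times the third. So these minors are $\varepsilon$ times those of the matrix with first row $(A_a)$. Thus for $\varepsilon\ne0$ the space $W_\varepsilon H^2$ contains one $s$-block for each such group, and this block is independent of $\varepsilon$. By semicontinuity, $c^H(m,k,f,\bs)$ is at most the codimension in $P$ of
\[
V_0=W_0H^2+\sum_iL_i^3R_1+(\text{the blocks of sizes }\bs\cup\bs').
\]
Modulo $I$ this is a general configuration of type $(m-4,k-t,f,\bs\cup\bs')$. It remains to show that $V_0$ contains $P\cap I_4=XHR_2$, a subspace of codimension four in $I_4$.

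Write $T=T'\oplus T''$, where $T''$ is spanned by the first four generators and $T'$ by the others. Then $I_2=XH\oplus T''$, and so $XH/T'\cong M_2$. Since $T'\subseteq H^2$ and $R_2=W_0+H^2$, we have $T'R_2\subseteq W_0H^2$. Hence $V_0$ contains the spaces $B_iXH$ and
\[
Z=T'R_2+T''H^2+\sum_iXL_i^3 .
\]
Put $E^H=XHR_2/Z$. The natural map $E^H\to E$ is surjective, since $I_2=XH+T$. Choose a complement $C$ of $H^2$ in $R_2$ that contains $T''$. It has dimension $m$, so $\dim T''C\le10+4(m-4)=4m-6$. Passing from $Z$ to $TR_2+\sum XL_i^3$ adds only $T''C$. Therefore
\[
\dim E^H\le\dim E+4m-10 .
\]
Multiplication gives a map $R_2\times(XH/T')\to E^H$ that lifts $R_2\times M_2\to E$. It satisfies the hypothesis of Lemma \ref{lem:HL}. For $j=e$ this is clear. For $0<j<e$ it follows from Lemma \ref{lem:expand}, whose last term exceeds $j(e-j)+4m$.

Finally, $\binom m2-\binom{m-4}2=4m-10$. So the assumption of (ii) reads $\delta_t+4m-10+\sigma=0$, and \eqref{eq:delta} gives $\dim E^H\le(k-t)e$. By Lemma \ref{lem:HL}, the spaces $B_iXH$ span $E^H$.
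\end{proof}

To apply the lemma, write $p=2k/m^2$ and $\tau=t/(m-4)$. For $f\le m^{2.9}$ and $k\le m^2/10$,
\begin{equation}\label{eq:asymp}
\Delta=\frac{m^4}{24}\big(1-6p+3p^2+o(1)\big),\qquad \delta_t=\frac{m^3}{6}\big(4-3\tau-3p(4-\tau)+o(1)\big).
\end{equation}
Moreover $0<\delta_t-\delta_{t+1}\le m^2$. The smaller root of $1-6p+3p^2$ is $p_*=1-\sqrt{2/3}\approx0.1835$. At $p=p_*$ the leading term of $\delta_t$ vanishes for $\tau=4p_*\approx0.734$.

\subsection{Below the threshold}

\begin{proposition}\label{prop:room}
Let $m$ be large. If $k\le m^2/10$, $f\le m^{2.2}$ and $\Delta(m,k,f)\ge m^{3.1}$, then $(m,k,f)$ is good.
\end{proposition}
\begin{proof}
First, $(m,0,f)$ is good for large $m$ and $f\le m^{2.9}$. Indeed, write $R_1=H\oplus\langle y\rangle$. The sum of the $L_i^3H$ is direct by the Alexander--Hirschowitz theorem \cite{AH}, which says for quartics in at least six variables that this sum has the expected dimension. The $yL_i^3$ are independent because cubes span $H^3$.

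Next, $(m,k,f)$ is good for large $m$ if $k\le0.07m^2$ and $f\le m^{2.85}$. To see this, apply Lemma \ref{lem:step}(i) repeatedly with $t=\lfloor0.85m\rfloor$, where $m$ is the current number of variables. If $0<k<t$, first enlarge $k$ to $t$. The condition $p\le0.14$ is preserved, and it gives $\delta_t>0$ by \eqref{eq:asymp}. The quantity $k-0.1m^2$ does not increase, except possibly in the last step. So $k$ reaches zero before $m$ has been halved, and \eqref{eq:range} holds throughout.

Now let $m_0$ be the initial number of variables in the proposition. As long as $k>0.07m^2$, we apply Lemma \ref{lem:step}(i) with $0\le\delta_t\le m^2$. We check that this is possible. These steps lower $\Delta$ by at most $m_0^3$ in total, so $\Delta\ge m_0^{3.1}/2$ throughout. Since $\Delta\le m^4$, the current $m$ is large and $f\le m_0^{2.2}\le m^{2.85}$. Since $\Delta>0$, we have $0.14<p\le p_*+o(1)$, so the bound $k\le m^2/10$ persists. By \eqref{eq:asymp}, $\delta_t$ is positive for $t$ near $0.7m$ and negative for $t$ near $0.95m$. Hence a suitable $t$ exists. The process ends with $k\le0.07m^2$, which is the previous case.
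\end{proof}

\subsection{At the threshold}

The blocks produced by Lemma \ref{lem:step} can now be put to use.

\begin{lemma}\label{lem:blocks}
Let $V\subseteq P$ be any subspace, and let $3\le s<m$. If $V$ has codimension greater than $s^2m^2$, then adding a general $s$-block raises its dimension by $\binom s3$. For $s=3$ it suffices that $V\ne P$.
\end{lemma}
\begin{proof}
Every product $Azz'$ with $A\in R_2$ and $z,z'\in H$ spans a $3$-block, and such products span $P$. This proves the last statement.

For the first, order the variables as $h_1,\dots,h_{m-1},y$, where the $h_i$ form a basis of $H$. The Borel group that adds earlier variables to later ones preserves $H$ and $P$. The subspaces $V$ of a given codimension for which the conclusion fails form a closed Borel-stable set. So we may assume that $V$ is Borel-fixed. It is then spanned by monomials, and is stable under replacing a factor by an earlier variable.

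If $yh_{m-s}^3\in V$, then every monomial outside $V$ has at least two factors among the last $s$ variables. There are at most $s^2m^2$ such monomials. Hence $yh_{m-s}^3\notin V$, and so $V$ contains no monomial $yh_ah_bh_c$ with $a,b,c\ge m-s$. In \eqref{eq:block} take $z_1,\dots,z_s$ to be $h_{m-s},\dots,h_{m-1}$, and take $A_a=a^2yz_a$. By the Vandermonde determinant, the minors are nonzero multiples of $\binom s3$ distinct monomials outside $V$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $m$ be large. If $k\le m^2/10$, $f\le m^2$ and $|\Delta^H(m,k,f)|\le m^2$, then
\[
c^H(m,k,f,\emptyset)\le\max\{0,\Delta^H(m,k,f)\}.
\]
\end{proposition}
\begin{proof}
Denote the initial values of $m$ and $\Delta^H$ by $m_0$ and $\Delta_0$. Put $s_i=3\cdot2^i$ for $0\le i\le r$, where $r$ is the least integer with $s_r\ge m_0^{0.51}$. We apply Lemma \ref{lem:step}(ii) repeatedly while $m>m_0^{0.95}$, using groups of the sizes $s_i$. These sizes are below $m^{0.6}$. If $\bs$ is the list of blocks collected so far, we maintain
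\begin{equation}\label{eq:invariant}
\Delta^H(m,k,f)=\Delta_0+|\bs|,\qquad |\bs|=O(m_0^{3.02}).
\end{equation}
By \eqref{eq:asymp}, this forces $p=p_*+o(1)$ at every step.

In each step we first prescribe $\lfloor m/(s_i\log^2m_0)\rfloor$ groups of size $s_i$, for every $i$. They occupy $o(m)$ indices and contribute a number $\sigma_0=O(m_0^{2.02})=o(m^3)$ to $\sigma$. The difference
\[
\Delta^H(m-4,k-t,f)-\Delta^H(m,k,f)=-\delta_t-(4m-10)
\]
increases with $t$ in steps of at most $m^2$. By \eqref{eq:asymp}, it lies in $[\sigma_0,\sigma_0+m^2]$ for some $t=(4p_*+o(1))m$. Write its excess over $\sigma_0$ greedily as a sum of numbers $\binom{s_i}3$. This is possible since $\binom{s_0}3=1$. It takes $O(m^2/s_r^3)$ terms with $i=r$ and at most $20$ terms for each smaller $i$. The corresponding further groups occupy $O(m^2/s_r^2+s_r)=o(m)$ indices. All remaining indices become singletons. Lemma \ref{lem:step}(ii) now applies. Since $\sigma=O(m_0^{2.02})$ and there are fewer than $m_0$ steps, \eqref{eq:invariant} is preserved.

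At the end we have $m_1$ variables, with $m_0^{0.95}-4<m_1\le m_0^{0.95}$, together with $k_1$ quadrics and a list $\bs$. It suffices to bound $c^H(m_1,k_1,f,\bs)$. For an absolute constant $c_0>0$, the blocks of size $s_i$ contribute at least
\begin{equation}\label{eq:stock}
c_0\,s_i^2\,m_0^2/\log^2m_0
\end{equation}
to $|\bs|$. Taking $i=r$ shows that $\Delta(m_1,k_1,f)\ge m_0^3\ge m_1^{3.1}$. Also $f\le m_1^{2.2}$. By Proposition \ref{prop:room} and \eqref{eq:goodH}, the quadrics and cubes alone span a subspace of codimension at most $\Delta_0+|\bs|$ in $P$.

Add the blocks to it in order of decreasing size. If every $s$-block adds $\binom s3$ dimensions, the final codimension is at most $\Delta_0$. Suppose instead that a block of size $s_i$ adds fewer, where $i>0$. By Lemma \ref{lem:blocks}, the codimension at that moment is at most $s_i^2m_1^2\le4s_{i-1}^2m_0^{1.9}$. This is smaller than the bound \eqref{eq:stock} for $i-1$. So some block of size $s_{i-1}$ also falls short. Continuing, we find a $3$-block that adds nothing, and then the span is all of $P$.
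\end{proof}

\section{Moment Identifiability}\label{sec:ident}

\subsection{Moments up to order $d=3$}

\begin{theorem}\label{thm:three}
For $1\le k\le n+1$, the codimension of $\Sec_k(\G_{n,3})$ in the moment space is
\[
\max\left\{0,\ \binom{n-k+3}{3}-(k-1)(n-k+1)\right\}.
\]
For $k\ge n+1$ the variety fills the moment space.
\end{theorem}
\begin{proof}
Work in $\CC[u]/(u)^4$. The tangent space to the cone at a general point consists of the sums $\sum p_i\exp(\ell_i+Q_i)$ with $\deg p_i\le2$. After multiplying by $\exp(-\ell_1-Q_1)$ we may assume that $\ell_1=Q_1=0$. Then the tangent space contains all polynomials of degree at most two. Modulo these, the $i$-th summand is spanned by
\[
\ell_iH^2,\qquad(Q_i+\ell_i^2/2)H,\qquad \ell_iQ_i+\ell_i^3/6 .
\]
This span is the cubic part of the ideal $(\ell_i,Q_i)$. So the codimension is the dimension of the cubic part of $\CC[u]/(\ell_2,\dots,\ell_k,Q_2,\dots,Q_k)$. It is zero for $k\ge n+1$. Otherwise we have $k-1$ general quadrics in $n-k+1$ variables. By \cite{HL}, $r$ general quadrics in $s$ variables generate a space of cubics of dimension $\min\{rs,\binom{s+2}3\}$.
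\end{proof}

When the codimension is positive, the dimension is therefore
\[
\tfrac16k\big(k^2-3(n+4)k+3n(n+6)+23\big)-(n+2),
\]
which is the formula conjectured in \cite{ARS}.

\subsection{Moments up to order $d=4$}

We return to the notation of Section \ref{sec:moments}, with $m=n+1$. For $k\ge m$, a direct calculation gives
\begin{equation}\label{eq:match}
\Delta^H(m,k,k-1)=\gamma(n,k).
\end{equation}

\begin{theorem}\label{thm:four}
There is an $n_0$ such that the following holds for all $n\ge n_0$. If $k<K(n)$, then
\[
\dim\Sec_k(\G_{n,4})=k\binom{n+2}{2}-1-\binom{k-n-1}{2}.
\]
If $k\ge K(n)$, then $\Sec_k(\G_{n,4})$ fills the moment space. In particular, a general mixture is algebraically identifiable from its moments up to order four if and only if $k\le n+2$.
\end{theorem}
\begin{proof}
First let $k$ be $K(n)-1$ or $K(n)$. Then $|\gamma(n,k)|\le m^2$ and $m\le k\le m^2/10$. Take a general $k$-dimensional subspace $W\subseteq R_2$ and general $\ell_2,\dots,\ell_k\in H$. Since $W+H^2=R_2$, there is a linear map $\omega\colon R_1\to W$ with $\omega(L)\equiv yL$ modulo $H^2$. Let $B_{m+1},\dots,B_k$ be a basis of $W\cap H^2$, and put $B_1=\dots=B_m=0$. For $\varepsilon\ne0$ consider the mixture with nonzero weights and
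\[
L_1=y,\qquad L_i=y+\ell_i/\varepsilon\quad(i\ge2),\qquad w_i=\omega(L_i)+B_i .
\]
The $w_i$ form a basis of $W$. So the space $\mathcal T$ of Lemma \ref{lem:normal} contains $WH^2$.

The quotient $R_4/P$ is identified with $y^3R_1$. In it, the first component gives $v(y^3-3yw_1)\equiv-2y^3v$ for $v\in H$, and $6w_1^2-y^4\equiv5y^4$. These vectors are independent of $\varepsilon$ and span a complement of $P$.

For $i\ge2$ we have $w_i=O(1/\varepsilon)$. Hence $\mathcal T$ contains the vectors
\begin{align*}
\varepsilon^3v(L_i^3-3yw_i)&=v\ell_i^3+O(\varepsilon)\qquad(v\in H),\\
\varepsilon^3(L_i^4-6w_i^2)-\varepsilon^2\ell_i(L_i^3-3yw_i)&=y\ell_i^3+O(\varepsilon).
\end{align*}
Let $\varepsilon\to0$. By semicontinuity, the codimension of the general $\mathcal T$ is at most the codimension of $WH^2+\sum_{i\ge2}\ell_i^3R_1$ in $P$. By Proposition \ref{prop:critical} and \eqref{eq:match}, this is at most $\max\{0,\gamma(n,k)\}$. Together with Proposition \ref{prop:group}, this proves the theorem for $k\ge K(n)-1$.

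In particular, for a general mixture with $K(n)-1$ components, the kernel of the differential is the tangent space to the $G$-orbit. A kernel vector for the first $k$ components extends by zero to a kernel vector for all of them. So it is given by a matrix $S$ in the Lie algebra of $G$ with $\sum_jS_{ij}w_j=0$ for $i>k$. As the $w_j$ are independent, the rows of $S$ with index $i>k$ vanish. As $\Lambda S$ is skew-symmetric, so do the corresponding columns. Thus $S$ belongs to the Lie algebra of the group for the first $k$ components, and the kernel has dimension $\binom{k-n-1}2$.
\end{proof}

\subsection{Recovering the weights and means}

For $k<K(n)$, Theorem \ref{thm:four} leaves finitely many possibilities for the weights and means. To show that there is only one, we use the following result of Massarenti and Mella \cite{MM}. \emph{Let $Y$ be an irreducible nondegenerate projective variety with generically finite Gauss map, and suppose that $\dim\Sec_{k+1}(Y)=(k+1)(\dim Y+1)-1$. Then a general point of $\Sec_k(Y)$ lies in the span of a unique set of $k$ points of $Y$.}

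We apply it to the closure $Y_W$ of the image of
\[
\nu_W\colon\PP(R_1)\dashrightarrow\PP(R_4/WR_2),\qquad L\mapsto L^4 .
\]
The affine tangent space at a general $L$ is the image of $L^3R_1$. Injectivity of \eqref{eq:good} is an open condition, so for a good triple it also holds with general $L_i\in R_1$.

\begin{lemma}\label{lem:gauss}
Suppose that $(m,k+2m,2)$ is good. For general $W$ of dimension $k$, the map $\nu_W$ is birational onto $Y_W$, and the Gauss map of $Y_W$ is generically finite.
\end{lemma}
\begin{proof}
Let $W_j$ be spanned by the first $j$ members of a sequence of general quadrics, for $k\le j\le k+2m$. By goodness, each $\nu_{W_j}$ is generically finite and its image is not linear. Fix $L\neq0$. Since $GL(R_1)$ is transitive on $\PP(R_1)$, we may regard $L$ as general with respect to the $W_j$.

The degree of $\nu_{W_j}$ divides that of $\nu_{W_{j+1}}$, and all these degrees are at most $4^{m-1}$. So two consecutive degrees are equal, say for $j$ and $j+1$. Then the fiber of $\nu_{W_j}$ through $L$ does not change when a general quadric is added. Exchanging the generators one at a time shows that this fiber is the same for all general $W_j$. It is therefore a finite set invariant under the stabilizer of $L$, so it is $\{L\}$. Hence $\nu_{W_j}$ is birational, and so is $\nu_{W_k}$.

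Next consider
\[
\Gamma_j=\{v\in R_1\mid L^2vR_1\subseteq L^3R_1+W_jR_2\}.
\]
The quotient $\Gamma_j/\langle L\rangle$ is the kernel of the second fundamental form, that is, of the differential of the Gauss map. The $\Gamma_j$ increase with $j$, so $\Gamma_j=\Gamma_{j+1}$ for some $j$. As before, $\Gamma_j$ is then invariant under the stabilizer of $L$. So it is $\langle L\rangle$ or $R_1$. The second case would make the image linear. Hence $\Gamma_k=\langle L\rangle$.
\end{proof}

\begin{theorem}\label{thm:fiber}
Let $n$ be sufficiently large and $k\le K(n)-n^{1.2}$. A $k$-mixture has the same moments up to order four as a given general $k$-mixture if and only if, after relabeling, it lies in the $G$-orbit of the given one. In particular, these moments determine the weights and the means. The whole mixture is rationally identifiable from them if and only if $k\le n+1$.
\end{theorem}
\begin{proof}
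Let $(\lambda_i,L_i,w_i)$ be general, and let $(\lambda_i',L_i',w_i')$ give the same quartic \eqref{eq:F}. We show that after relabeling,
\begin{equation}\label{eq:same}
\lambda_i'=\lambda_i,\qquad L_i'=L_i,\qquad\sum\lambda_i\,w_i'\odot w_i'=\sum\lambda_i\,w_i\odot w_i\quad\text{in }\Sym^2(R_2).
\end{equation}
Since the $w_i$ are independent, the last equation gives $w_i'=\sum_jO_{ij}w_j$ with $O^t\Lambda O=\Lambda$. Reducing modulo $H^2$ then shows that $O\in G$, as required.

It suffices to prove \eqref{eq:same} for $k=\lfloor K(n)-n^{1.2}\rfloor$. For smaller $k$, add the same general components to both mixtures and cancel them afterwards. By \eqref{eq:match}, $\Delta(m,K(n)-1,K(n)-2)\ge-m^2$, and removing a quadric raises $\Delta$ by at least $0.4m^2$. So $\Delta(m,k+2m,k+1)\ge m^{3.1}$, and this triple is good by Proposition \ref{prop:room}.

Let $W$ be the span of the $w_i$. The construction in the proof of Theorem \ref{thm:four} shows that $W$, the $L_i\in y+H$ and the $\lambda_i$ are jointly general. Put $V=WR_2+\sum L_i^3R_1$. We claim that
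\begin{equation}\label{eq:colon}
C\in R_2\text{ and }CH^2\subseteq V\quad\Longrightarrow\quad C\in W .
\end{equation}
Indeed, $R_2=W+H^2$ gives $CR_2\subseteq V$. Let $B$ be a general quadric. Then $CB\in V$, and injectivity of \eqref{eq:good} for $W+\langle B\rangle$ gives $C\odot B\in W\odot R_2$. So $C\odot B$ vanishes in $\Sym^2(R_2/W)$, which forces $C\in W$.

All $\lambda_i'$ are nonzero, since $\Sec_{k-1}(\G_{n,4})$ has smaller dimension. By generic smoothness, the differential has the same image $\mathcal T$ at every point of the fiber over the general point $F$. By \eqref{eq:tangent} we have $w_i'H^2\subseteq\mathcal T\subseteq V$. Hence $w_i'\in W$ by \eqref{eq:colon}, and therefore
\[
\sum\lambda_iL_i^4\equiv\sum\lambda_i'L_i'^4\pmod{WR_2}.
\]
The left side is a general point of the cone over $\Sec_k(Y_W)$. By goodness and Terracini's lemma, $\Sec_{k+1}(Y_W)$ has dimension $(k+1)m-1$. Lemma \ref{lem:gauss} and the theorem of Massarenti and Mella now give $L_i'=L_i$ and $\lambda_i'=\lambda_i$ after relabeling. It follows that $\sum\lambda_iw_i'^2=\sum\lambda_iw_i^2$ in $R_4$. The map $\Sym^2(W)\to R_4$ is injective by goodness, so \eqref{eq:same} holds.
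\end{proof}

The range of Theorem \ref{thm:fiber} is asymptotically optimal. If $k>K(n)$, then $k-1$ components already fill the moment space. So the general fiber contains mixtures in which the weight and mean of one component take any general values.

\section{Conclusion}

We have determined the dimensions of the moment varieties of Gaussian mixtures in order three, and in order four when $n$ is large. In the latter case the identifiability of a general mixture changes as follows.
\begin{itemize}
\item For $k\le n+1$, the moments up to order four determine all parameters.
\item For $k=n+2$, there are exactly two complex solutions up to relabeling.
\item For $n+3\le k\le K(n)-n^{1.2}$, the weights and means remain unique, while the covariances move in an orbit of dimension $\binom{k-n-1}{2}$.
\end{itemize}

The constant $n_0$ produced by our estimates is very large, and we have not computed it. For $n<n_0$ we prove only the inequality of Proposition \ref{prop:group}. So the conjecture of \cite{ARS} in order four remains open for finitely many $n$. We also do not know whether Theorem \ref{thm:fiber} holds for every $k<K(n)$ with $\gamma(n,k)>0$.

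Finally, the proof of Theorem \ref{thm:fiber} shows that the moments determine the space $W$, after which the means come from a decomposition into fourth powers modulo $WR_2$. It does not say how to find $W$.

\begin{question}
Can the weights and means of a general mixture of $cn^2$ Gaussians, for some constant $c>0$, be computed in polynomial time from the moments up to order four?
\end{question}

\end{document}
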